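\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\OO{{\mathcal O}}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\cP{\mathcal P}
\def\PP{\mathbb P}
\def\VV{\mathbb V}
\def\Ah{\widehat A}
\def\Bp{\mathbf B_+}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

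\begin{document}
\title[Spectra and ampleness of coherent sheaves on abelian varieties]{Spectra and ampleness of coherent sheaves on abelian varieties, with application to Brill-Noether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Pareschi's ampleness criterion for coherent sheaves on abelian varieties so that it becomes necessary and sufficient for all naive Fourier-Mukai-Poincar\'e transforms, and in particular for all GV sheaves. No assumption on supports or on the characteristic is needed. We determine the augmented base locus of such a sheaf. We show that, in dimension $g$, it is ample if and only if its $g$-th tensor power is continuously globally generated, and that this exponent is optimal. Over the complex numbers, ample GV vector bundles are Griffiths positive. As applications, we prove the Brill-Noether existence and connectedness theorems for every one-dimensional sheaf with spanning support, and a sharp inequality between Euler characteristic and homological dimension for every IT(0) sheaf on a complex abelian variety.
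\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation: generation by subvarieties and ampleness}
Let $A$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field $k$. We write $\Ah=\Pic^0A$, and $\cP$ for the normalized Poincar\'e bundle. Points $\alpha\in\Ah$ and $a\in A$ give line bundles $P_\alpha$ on $A$ and $P_a$ on $\Ah$. A closed subset $Z$ of an abelian variety, possibly reducible, \emph{spans} it if some sum $Z+\dots+Z$ is the whole variety.

Let $f:X\to A$ be a morphism from a projective scheme, and $\F$ a coherent sheaf on $X$. Following Pareschi \cite{Pa}, $\F$ is \emph{generated by} a finite set $\{Z_i\}$ of irreducible subvarieties of $\Ah$ if
\[
\mathrm{ev}_U:\bigoplus_{\alpha\in U}H^0(\F\otimes f^*P_\alpha)\otimes f^*P_\alpha^{-1}\longrightarrow\F
\]
is onto whenever the open set $U$ meets every $Z_i$. For the set $\{\Ah\}$ this is \emph{continuous global generation} (CGG), introduced by Pareschi and Popa \cite{PP1}. The known results on ampleness are as follows.

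\noindent{\bf(i)} If $f$ is finite, CGG sheaves are ample (Debarre \cite{De}). More generally, so are the sheaves generated by a set in which \emph{every} $Z_i$ spans \cite[Theorem A]{Pa}. See \cite{Ca} for a recent application.

\noindent{\bf(ii)} The naive Fourier-Mukai-Poincar\'e (FMP) transform of $\F$ is ample if all subsheaves of $\F$ have reduced support and each component of these supports has spanning image in $A$ \cite[Theorem D]{Pa}. This extends theorems of Lazarsfeld \cite[\S6.3.C]{La} and Schnell \cite{Sc}.

\noindent{\bf(iii)} GV sheaves are nef \cite[Theorem 4.1]{PP3}. They are naive transforms, so (ii) gives a sufficient condition for their ampleness.

These conditions are not necessary, even for GV vector bundles. Some ample ones are not generated at any point. Others are generated, but by no set of spanning subvarieties (Examples \ref{ex2} and \ref{ex3}). Our aim is a criterion which detects all ample naive transforms, and which has stronger conclusions.

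\subsection{The spectrum of a one-dimensional quotient}
Let $\varpi:\PP(\F)=\mathrm{Proj\,Sym}\,\F\to X$ be the projection and $L_\F=\OO(1)$. A point $y\in\PP(\F)$ is a surjection $y:\F\to k(x)$, up to scalars. The sheaf $\F$ is nef, strictly nef or ample if $L_\F$ is; strictly nef means of positive degree on every curve. We denote by $\Bp(L_\F)$ the augmented base locus. A vector bundle on $A$ is \emph{homogeneous} if it is an iterated extension of line bundles in $\Pic^0A$. We say it is \emph{of type $\alpha$} if all of these are $P_\alpha^{-1}$.

\begin{introdefinition}
The \emph{spectrum} $\Sigma(y)$ of $y\in\PP(\F)$ is the set of $\alpha\in\Ah$ for which there are a homogeneous bundle $U$ of type $\alpha$ and a map $f^*U\to\F$ whose composition with $y$ is non-zero.
\end{introdefinition}

Spectra are closed. If $\F$ is generated by $\{Z_i\}$, each spectrum contains some $Z_i$ (Remark \ref{compare}). Hence the next result contains (i).

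\begin{theoremalpha}[Ampleness]\label{A}
Let $f:X\to A$ and $\F$ be as above.

\noindent(a) If every $\Sigma(y)$ spans $\Ah$, then $\F^{\otimes g}$ is CGG.

\noindent(b) If $f$ is finite and $\Sigma(y)$ spans $\Ah$, then $y\notin\Bp(L_\F)$. In particular, for $f$ finite, $\F$ is ample if every spectrum spans.

\noindent(c) If every $\Sigma(y)$ is non-empty (for instance, if $\F$ is generated), then $\F$ is nef, and it is ample if and only if it is strictly nef.
\end{theoremalpha}

\begin{theoremalpha}[Curvature]\label{B}
Assume that $k=\mathbb C$, $X$ is smooth, $f$ is finite and $\F$ is locally free. If every $\Sigma(y)$ spans $\Ah$, then $\F$ has a smooth Griffiths positive Hermitian metric.
\end{theoremalpha}

The conclusion of Theorem \ref{B} is stronger than ampleness. Indeed, Du and Xie \cite{DX} have found an ample bundle on an abelian surface with no Griffiths semipositive metric.

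The idea of taking tensor powers in order to add subsets of $\Ah$ comes from \cite[\S2.2]{Pa}. We apply it to supports of individual sections of the transform. After pushing forward by the addition map, such a section has support $\Ah$. Since $\Ah$ is reduced, its general value is then non-zero, even if all values of the original section were zero. This is why nilpotents do no harm.

\subsection{Ampleness of naive FMP transforms}
The naive transform $\T(\F)$ is a coherent sheaf on $\Ah$ with fibres $H^0(\F\otimes f^*P_\alpha)^\vee$ (see Subsection \ref{basic}). So the points of $\PP(\T(\F))$ are the pairs $(\alpha,[s])$ with $0\ne s\in H^0(\F\otimes f^*P_\alpha)$. By $\Supp s$ we always mean the closed set where the \emph{germ} of $s$ is non-zero.

\begin{theoremalpha}[Characterization of ample transforms]\label{C}
Let $X$ be any projective scheme, $f:X\to A$ any morphism and $\F$ any coherent sheaf on $X$. Then $\E=\T(\F)$ is nef, and
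\[
\Bp(L_\E)=\{(\alpha,[s])\mid f(\Supp s)\text{ does not span }A\}.
\]
Moreover the following are equivalent:
\begin{enumerate}
\item $\E$ is ample;
\item for no non-zero section $s$ of a twist $\F\otimes f^*P_\alpha$ does $f(\Supp s)$ lie in a translate of a proper abelian subvariety;
\item every spectrum of $\E$ spans $A$;
\item $\E^{\otimes g}$ is CGG;
\item $\E$ is strictly nef;
\item no quotient of $\E$ is an algebraically trivial line bundle on a translate of a non-zero abelian subvariety of $\Ah$.
\end{enumerate}
If $k=\mathbb C$ and $\E$ is locally free, they are also equivalent to the Griffiths positivity of $\E$.
\end{theoremalpha}

The exponent $g$ is optimal on every abelian variety (Example \ref{ex1}). The implication (1)$\Rightarrow$(3) cannot extend to arbitrary sheaves. For instance, a general line bundle of degree one on a smooth curve in $A$ of genus $>g+1$ is ample, and all its spectra are empty.

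\subsection{Application to Brill-Noether theory of arbitrary curves}
For $r\ge0$ set
\[
V^{0,r}_f(\F)=\{\alpha\in\Ah\mid h^0(\F\otimes f^*P_\alpha)\ge r+1\},\qquad \rho=g-(r+1)(r+1-\chi(\F)).
\]

\begin{theoremalpha}\label{D}
Assume that $\dim\Supp\F=1$ and that $f(\Supp\F)$ spans $A$. Then $V^{0,r}_f(\F)$ is non-empty if $\rho\ge0$, and connected if $\rho>0$.
\end{theoremalpha}

In \cite[Theorem 5.1.1]{Pa} this is proved for torsion free sheaves on connected reduced complex curves all of whose components span. Here the curve may be non-reduced, and it may be that none of its components spans. The relevant Picard bundle is then not ample, but Theorem \ref{C} shows that its augmented base locus is small enough.

\subsection{An inequality for all IT(0) sheaves}
A sheaf $\F$ on $A$ is IT(0) if $H^i(\F\otimes P_\alpha)=0$ for all $i>0$ and all $\alpha$. Let $q(\F)$ be the largest codimension of a translated abelian subvariety containing the support of a non-zero section of some $\F\otimes P_\alpha$. Let $\hd$ denote the homological dimension.

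\begin{theoremalpha}\label{E}
Every non-zero IT(0) sheaf $\F$ on a complex abelian variety satisfies
\[\chi(\F)\ge\hd(\F)+1-q(\F).\]
\end{theoremalpha}

Pareschi's \cite[Theorem E]{Pa} is the case where all subsheaves have reduced support with spanning components, which forces $q(\F)=0$. Equality occurs for every value of $q$. As in \cite{Pa}, the proof uses Le Potier vanishing. We do not know whether the inequality holds in positive characteristic.

\subsection{The case of GV sheaves}
Recall that $\F$ is GV if $V^i(\F)=\{\alpha\mid H^i(\F\otimes P_\alpha)\ne0\}$ has codimension at least $i$ for all $i$. For an abelian subvariety $K\subset A$, let $p_K:A\to A/K$ be the quotient map.

\begin{theoremalpha}\label{F}
For a GV sheaf $\F$ on $A$ the following are equivalent: $\F$ is ample; $\F$ is strictly nef; every spectrum of $\F$ spans; $\F^{\otimes g}$ is CGG;
\begin{equation}\label{top}
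R^{\dim K}p_{K*}(\F\otimes P_\alpha)=0\quad\text{for all }K\ne0\text{ and all }\alpha\in\Ah.
\end{equation}
In particular, if $A$ is simple, $\F$ is ample if and only if $V^g(\F)=\emptyset$. Over $\mathbb C$, every ample GV vector bundle is Griffiths positive.
\end{theoremalpha}

\section{Spectra and the FMP transform}

\subsection{Generalities}
Points are closed unless called generic. For a line bundle $L$ on a projective scheme, $y\notin\Bp(L)$ means that some $L^m\otimes H^{-1}$, with $m>0$ and $H$ ample, has a section not vanishing at $y$. Thus $\Bp(L)$ contains every positive-dimensional subvariety on which $L$ is not big. It is empty exactly when $L$ is ample.

Let $Z$ be a non-empty closed subset of $A$, with irreducible components $Z_i$. We denote by $\langle Z\rangle$ the abelian subvariety generated by all the sets $Z_i-Z_i$. The image of $Z$ in $A/\langle Z\rangle$ is finite.

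\begin{lemma}\label{span}
$Z$ spans $A$ if and only if $\langle Z\rangle=A$. In this case, for every irreducible closed $W\ne A$ there is an $i$ with $\dim(W+Z_i)>\dim W$.
\end{lemma}
\begin{proof}
If $\langle Z\rangle\ne A$, all sums $Z+\dots+Z$ have finite image in $A/\langle Z\rangle$, so $Z$ does not span. Assume $\langle Z\rangle=A$. If $\dim(W+Z_i)=\dim W$, then $W+z=W+Z_i$ for all $z\in Z_i$, so $W$ is invariant under $Z_i-Z_i$. If this holds for all $i$, then $W=A$. This proves the last assertion. Iterating it shows that $Z$ spans.
\end{proof}

\begin{remark}\label{supports}
The support of a section $s\neq0$ of a coherent sheaf on $A$ is a union of associated subvarieties of the sheaf. So only finitely many supports occur, even if we allow twists by line bundles. Each connected component of $\Supp s$ lies in a translate of $\langle\Supp s\rangle$. It is itself the support of a section, namely the one equal to $s$ near that component and to zero elsewhere.
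\end{remark}

\subsection{The basic relation}\label{basic}
Put $\cP_X=(f\times\mathrm{id})^*\cP$. The sheaf $\mathrm{pr}_X^*\F\otimes\cP_X$ is flat over $\Ah$. Its derived direct image on $\Ah$ is therefore represented by a finite complex of vector bundles $K^0\to K^1\to\cdots$. We set $\T(\F)=\mathrm{coker}(K^{1\vee}\to K^{0\vee})$. For coherent $\M$ on $\Ah$ we then have, functorially,
\begin{equation}\label{univ}
\Hom(\T(\F),\M)=H^0\bigl(X\times\Ah,(\F\boxtimes\M)\otimes\cP_X\bigr),
\end{equation}
and this persists after base change \cite[III, 7.7.6 and 7.7.9]{EGA}. If $X$ is Cohen-Macaulay of pure dimension $d$, Grothendieck duality gives $\T(\F)=R^d\Phi_{\cP_X^{-1}}(\mathbf R\mathcal Hom(\F,\omega_X))$, where $\Phi$ is the integral functor with the indicated kernel. This is the definition in \cite{Pa}.

We use the same letter $\T$ for the transform from $\Ah$ to $A$. We need four properties.

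\noindent(T1) $\T(\F)=\T(f_*\F)$, and its fibre at $\alpha$ is $H^0(\F\otimes f^*P_\alpha)^\vee$. The functor $\T$ turns injections into surjections.

\noindent(T2) $\Hom(\T(\F),\M)=\Hom(f^*\T(\M),\F)$, naturally in $\F$ and $\M$.

\noindent(T3) Let $X=A$, let $B\subset A$ be an abelian subvariety, and let $K=\Pic^0(A/B)\subset\Ah$. Identifying $\alpha+K$ with $K$, the restriction $\T(\F)_{|\alpha+K}$ is the transform of the sheaf $p_{B*}(\F\otimes P_\alpha)$ on $A/B$.

\noindent(T4) If $\M$ is IT(0), then $\T(\M)$ is the dual of the vector bundle $\Phi_\cP(\M)$. The transforms of the sheaves supported at the point $\alpha$ are exactly the homogeneous bundles of type $\alpha$, and $\T(k(\alpha))=P_\alpha^{-1}$. The transform of an ample line bundle is an ample vector bundle.

Properties (T1) and (T2) follow from (\ref{univ}) and the symmetry of its right hand side. So does (T3), because $\cP_{|A\times(\alpha+K)}$ is the pullback of the Poincar\'e bundle of $(A/B)\times K$, twisted by $P_\alpha$. Property (T4) is due to Mukai \cite[Examples 2.9 and 3.2, Proposition 3.11]{Mu}.

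Let $\N=\T(\F)$, and let $\varepsilon:f^*\T(\N)\to\F$ correspond to the identity of $\N$ under (T2). The transpose of $\varepsilon$ at $x\in X$ is a linear map
\[
(\F\otimes k(x))^\vee\longrightarrow H^0(\Ah,\N\otimes P_{f(x)}),\qquad y\mapsto s_y.
\]
The next statement is the analogue, for germs instead of values, of the relation used in \cite{Sc} and \cite[\S3]{Pa}.

\begin{proposition}\label{spec}
$\Sigma(y)=\Supp s_y$.
\end{proposition}
\begin{proof}
By (T2), every map $f^*\T(\M)\to\F$ has the form $\varepsilon\circ f^*\T(\varphi)$ for some $\varphi:\N\to\M$. Its composition with $y$ is given by $\varphi(s_y)\in H^0(\M\otimes P_{f(x)})$. By (T4), $\alpha\in\Sigma(y)$ if and only if $\varphi(s_y)\ne0$ for some such $\varphi$ with $\M$ supported at $\alpha$. By Krull's intersection theorem, this says that the germ of $s_y$ at $\alpha$ is non-zero.
\end{proof}

\begin{remark}\label{compare}
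The set $U=\Ah\smallsetminus\Sigma(y)$ is therefore open, and $y\circ\mathrm{ev}_U=0$. If $\F$ is generated by $\{Z_i\}$, then $U$ misses some $Z_i$, that is, $Z_i\subset\Sigma(y)$. Note also that, by noetherianity, all spectra are non-empty if and only if $\F$ is a quotient of the pullback of a homogeneous bundle.
\end{remark}

\section{Positivity of sheaves with spanning spectra}

\subsection{Supports of tensors}
Let $\mu_n:\Ah^n\to\Ah$ be the addition map.

\begin{lemma}\label{tensor}
Let $\N$ be a coherent sheaf on $\Ah$, and $H\subset H^0(\N)$ a subspace whose non-zero elements all have spanning support. If $1\le n\le g$ and $0\ne t\in H^{\otimes n}\subset H^0(\N^{\boxtimes n})$, then $\dim\mu_n(\Supp t)\ge n$.
\end{lemma}
\begin{proof}
The case $n=1$ is clear. For $n>1$ write $t=\sum t_j\otimes s_j$, with the $t_j\in H^{\otimes(n-1)}$ linearly independent and the $s_j\in H$ linearly independent. By induction, $\Supp t_1$ has an irreducible component $W$ with $\dim\mu_{n-1}(W)\ge n-1$.

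After a change of basis in the span of the $t_j$, we may assume that, for some $b\ge1$, the germs of $t_1,\dots,t_b$ at the generic point of $W$ are linearly independent over $k$, while those of the other $t_j$ are zero. The same then holds at a general point $w\in W$. The new $s_j$ are still independent, so $s_1\ne0$. By Lemma \ref{span}, $\Supp s_1$ has a component $Z$ with $\dim(\mu_{n-1}(W)+Z)\ge n$.

For $z\in Z$, the image of $t$ in $(\N^{\boxtimes(n-1)})_w\otimes_k\N_z$ is non-zero. By Krull's theorem it remains so when the two factors are reduced modulo high powers of the maximal ideals. The resulting space is a quotient of the stalk of $\N^{\boxtimes n}$ at $(w,z)$. Hence $(w,z)\in\Supp t$. Since supports are closed, $W\times Z\subset\Supp t$.
\end{proof}

\subsection{Theorem \ref{A}}
Let $\N=\T(\F)$ and $\N_g=\mu_{g*}(\N^{\boxtimes g})$. By (\ref{univ}), the identity of $\T(\N)$ is a section of $(\T(\N)\boxtimes\N)\otimes\cP$. Take the tensor product of its $g$ pullbacks to $A\times\Ah^g$. The product of the $g$ pullbacks of $\cP$ is $(\mathrm{id}\times\mu_g)^*\cP$, so we obtain a map $\T(\N_g)\to\T(\N)^{\otimes g}$. Its transpose at $a\in A$ is the K\"unneth isomorphism $H^0(\N\otimes P_a)^{\otimes g}\cong H^0(\N_g\otimes P_a)$. Composing with $\varepsilon^{\otimes g}$ gives
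\[
\kappa:f^*\T(\N_g)\longrightarrow\F^{\otimes g}.
\]

\begin{proof}[Proof of (a)]
Fix $x\in X$. By Proposition \ref{spec}, the map $y\mapsto s_y$ is injective, and its image $H$ satisfies the hypothesis of Lemma \ref{tensor} for the sheaf $\N\otimes P_{f(x)}$. Let $z$ be a non-zero linear form on $\F^{\otimes g}\otimes k(x)$. Then $t=z\circ\kappa$ is a non-zero element of $H^{\otimes g}$. As a section of $\N_g\otimes P_{f(x)}$, it has support $\Ah$ by the lemma.

Since $\Ah$ is integral, the \emph{value} of $t$ at a general $\alpha$ is non-zero. For such $\alpha$ choose $\varphi:\N_g\to k(\alpha)$ with $\varphi(t)\ne0$. Then $z$ does not vanish on the image of $\kappa\circ f^*\T(\varphi):f^*P_\alpha^{-1}\to\F^{\otimes g}$. Every non-empty open $U\subset\Ah$ contains such an $\alpha$, so the map $\mathrm{ev}_U$ of $\F^{\otimes g}$ is onto at $x$.
\end{proof}

\begin{proof}[Proof of (b)]
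Apply Lemma \ref{tensor} to $H=k\cdot s_y$. The section $t=s_y^{\otimes g}$ of $\N_g\otimes P_{f(x)}$ is not torsion. Choose an ample line bundle $M$ on $\Ah$ with $\mathcal Hom(\N_g,M)$ globally generated. Some $\varphi:\N_g\to M$ then has $\varphi(t)\ne0$. So the composition
\[
\varpi^*f^*\T(M)\longrightarrow\varpi^*\F^{\otimes g}\longrightarrow L_\F^g
\]
is surjective at $y$.

The bundle $f^*\T(M)$ is ample, by (T4) and the finiteness of $f$. Choose a line bundle $D$ on $X$ with $L_\F\otimes\varpi^*D$ ample, and then $n$ with $S^n(f^*\T(M))\otimes D^{-1}$ globally generated. We get a section of
\[
L_\F^{gn}\otimes\varpi^*D^{-1}=L_\F^{gn+1}\otimes(L_\F\otimes\varpi^*D)^{-1}
\]
which does not vanish at $y$.
\end{proof}

Part (c) extends Gieseker's lemma on globally generated bundles \cite[Proposition 6.1.7]{La}. It rests on the following observation.

\begin{lemma}\label{effective}
Let $V\subset\PP(\F)$ be an integral subvariety, $y\in V$ and $\alpha\in\Sigma(y)$. Then $L_\F\otimes\varpi^*f^*P_\alpha$ has a non-zero section on $V$.
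\end{lemma}
\begin{proof}
There is a homogeneous bundle $U$ of type $\alpha$ and a map $\varpi^*f^*U\to L_\F$ which is non-zero on $V$. Take the first step of the filtration of $U$ on which this restricted map is non-zero. It induces a non-zero map $\varpi^*f^*P_\alpha^{-1}\to L_\F$ on $V$.
\end{proof}

\begin{proof}[Proof of (c)]
By the lemma, on every integral subvariety $V$ the line bundle $L_\F$ is numerically equivalent to an effective Cartier divisor $D_V$, possibly zero. Taking curves for $V$ shows that $L_\F$ is nef. If $L_\F$ is strictly nef and $d=\dim V>0$, then $D_V\ne0$. Hence $L_\F^d\cdot V=L_\F^{d-1}\cdot D_V>0$ by induction on $d$. The Nakai-Moishezon criterion gives ampleness.
\end{proof}

\subsection{Theorem \ref{B}}
We measure a vector $y\in\F^\vee$ by finitely many jets of $s_y$, with rapidly decreasing weights. This use of weights is related to Umemura's rescaling argument for extensions \cite{Um}.

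\begin{lemma}\label{lex}
Let $\ell_1,\dots,\ell_m$ be continuous real functions on a compact space $S$. Assume that at each point they do not all vanish, and that the first non-zero one is positive. Then some linear combination with positive coefficients is positive on $S$.
\end{lemma}
\begin{proof}
The case $m=1$ is clear. By induction, some positive combination $\ell$ of $\ell_2,\dots,\ell_m$ is positive on $\{\ell_1=0\}$. We have $\ell_1\ge0$ on $S$, and $\ell_1>0$ on the compact set $\{\ell\le0\}$. So $C\ell_1+\ell>0$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\Ah=W/\Gamma$ and $A=W'/\Gamma'$. Here $W'$ is the space of antilinear forms on $W$, and $\Gamma'=\{\eta\mid\im\eta(\Gamma)\subset\mathbb Z\}$. For $\lambda\in W'$, the conjugate $\bar\lambda$ is a linear function on $W$. Local sections of $\cP$ are holomorphic functions $\theta(w,\lambda)$ with
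\[
\theta(w+\gamma,\lambda)=e^{\pi\lambda(\gamma)}\theta(w,\lambda),\qquad\theta(w,\lambda+\eta)=e^{\pi\bar\eta(w)}\theta(w,\lambda)
\]
for $\gamma\in\Gamma$ and $\eta\in\Gamma'$ \cite[\S2.5]{BL}. Let $\widetilde\N$ be the pullback of $\N=\T(\F)$ to $W$.

\smallskip\noindent\emph{Step 1: Hermitian forms on jets.}
Fix $w\in W$ and $n\ge1$, and let $J=\widetilde\N_w/\mathfrak m_w^n\widetilde\N_w$. We view $J$ also as a finite length quotient of $\N$. The total space $U_{w,n}$ of $\T(J)^\vee$ is the quotient of $W'\times J$ by $(\lambda,j)\mapsto(\lambda+\eta,e^{\pi\bar\eta}j)$, where functions on $W$ act on $J$ by multiplication. Define $J$-valued functions on $W'\times J$ by
\[
c=e^{-\pi\lambda(w)}j,\qquad u=e^{-\pi(\bar\lambda-\bar\lambda(w))}c.
\]
The function $c$ is holomorphic, and $\eta\in\Gamma'$ changes it by a constant automorphism of $J$. So the conditions $c\ne0$ at a point, and $dc(\xi)\ne0$ for a tangent vector $\xi$, make sense on $U_{w,n}$. The function $u$ is multiplied by the scalar $e^{\pi(\bar\eta(w)-\eta(w))}$, which has modulus one.

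In a basis of $J$ adapted to the $\mathfrak m_w$-adic filtration,
\[
u_i=c_i+\sum_{l<i}p_{il}(\lambda)c_l
\]
with $p_{il}$ antiholomorphic. The functions $h_i=|u_i|^2$ descend to semidefinite Hermitian forms on the bundle $U_{w,n}$. Their Levi forms are
\[
\Lev(h_i)(\xi)=|\partial_\xi u_i|^2+|\bar\partial_{\bar\xi}u_i|^2+2\,\mathrm{Re}\bigl(\bar u_i\,\partial_\xi\bar\partial_{\bar\xi}u_i\bigr).
\]
If $dc_l(\xi)=0$ for all $l<i$, then $\partial_\xi u_i=dc_i(\xi)$ and $\partial_\xi\bar\partial_{\bar\xi}u_i=0$. Therefore
\begin{equation}\label{levi}
dc_l(\xi)=0\text{ for all }l<i\quad\Longrightarrow\quad\Lev(h_i)(\xi)\ge|dc_i(\xi)|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: jets detect tangent vectors.}
Let $\VV=\mathrm{Spec\,Sym}\,\T(\N)$. Its points are the pairs $(a,s)$ with $s\in H^0(\N\otimes P_a)$, and it maps to every $U_{w,n}$. Let $\xi$ be a Zariski tangent vector to $\VV$ at a point $(a,s)$ such that $\Supp s$ spans. We claim that if $dc(\xi)=0$ for all $(w,n)$, then $\xi=0$.

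Apply (\ref{univ}) over $\mathbb C[t]/(t^2)$. The vector $\xi$ is described by a point $\lambda+tv$ of $W'$ and a section $s+t\dot s$, where $s,\dot s\in H^0(W,\widetilde\N)$. Then
\[
dc(\xi)=e^{-\pi\lambda(w)}\bigl(\dot s-\pi v(w)s\bigr)\bmod\mathfrak m_w^n.
\]
By Krull's theorem, for each $w$ the equality $\dot s=\pi v(w)s$ holds in a neighbourhood of $w$. For $w_1$ in that neighbourhood, the germ of $(v(w)-v(w_1))s$ at $w_1$ is then zero. So $v$ is locally constant on the preimage $\widetilde Z$ of $\Supp s$, and takes countably many values there. Since $W=\widetilde Z+\dots+\widetilde Z$ and $v$ is additive, $v(W)$ is countable. Hence $v=0$, and then $\dot s=0$. This proves the claim.

\smallskip\noindent\emph{Step 3: the metric.}
The map $\varepsilon$ induces a morphism $\iota:y\mapsto(f(x),s_y)$ from the total space of $\F^\vee$ to $\VV$. Let $S_0$ be the image of the unit sphere bundle of an auxiliary metric on $\F^\vee$. By Proposition \ref{spec}, Step 2 applies at every point of $S_0$. Embed $\VV$ in the total space of a vector bundle on $A$, and fix a Hermitian metric on this manifold. The set $S$ of unit Zariski tangent vectors to $\VV$ at points of $S_0$ is compact.

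By compactness we can choose finitely many pairs $(w,n)$ so that the corresponding functions $c$ have no common zero on $S_0$, and their differentials have no common zero on $S$. List the associated forms $h_i$, one pair after another. By (\ref{levi}), the functions $\xi\mapsto\Lev(h_i)(\xi)$ on $S$ satisfy the hypothesis of Lemma \ref{lex}. So some $\sum\epsilon_ih_i$, with all $\epsilon_i>0$, has positive Levi form on $S$. Its pullback $h$ by $\iota$ is a smooth Hermitian metric on $\F^\vee$.

Let $\omega$ be a K\"ahler form on $A$ in an ample class. Compactness gives $\delta>0$ such that
\[
i\partial\bar\partial h\ge\delta\,h\,f^*\omega
\]
as forms on the total space of $\F^\vee$, at all points of the sphere bundle. By homogeneity the inequality holds away from the zero section. Pull it back by a local holomorphic section whose covariant derivative vanishes at a given point. This gives $i\Theta_h\le-\delta f^*\omega\otimes\mathrm{Id}$ in the sense of Griffiths.

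As $f$ is finite, $f^*\omega+i\partial\bar\partial\phi>0$ for some smooth function $\phi$ on $X$. Then $e^{\delta\phi}h$ is Griffiths negative, and the dual metric on $\F$ is Griffiths positive.
\end{proof}

\section{Ampleness of naive FMP transforms}

We now prove Theorem \ref{C}. By (T1) we may replace $\F$ by $f_*\F$ and assume $X=A$. This replaces $\Supp s$ by $f(\Supp s)$.

\subsection{The augmented base locus}
Let $y=(\alpha,[s])\in\PP(\E)$. If $a\in\Supp s$, then $s$ has non-zero image modulo some $\mathfrak m_a^n$. So the map $\T(\F/\mathfrak m_a^n\F)\to\E$ has non-zero composition with $y$. Thus
\begin{equation}\label{incl}
\emptyset\ne\Supp s\subset\Sigma(y).
\end{equation}
By Theorem \ref{A}, $\E$ is nef, and $y\notin\Bp(L_\E)$ if $\Supp s$ spans. The opposite inclusion is given by the next lemma.

\begin{lemma}\label{flat}
Assume that $B=\langle\Supp s\rangle\ne A$, and let $K=\Pic^0(A/B)$. Then $y\in\Bp(L_\E)$, and $\E$ surjects onto an algebraically trivial line bundle on $\alpha+K$.
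\end{lemma}
\begin{proof}
The section $s$ generates a non-zero subsheaf $\tau\subset p_{B*}(\F\otimes P_\alpha)$ of finite length. By (T1), (T3) and (T4) there is a surjection $\E_{|\alpha+K}\to U=\T(\tau)$ onto a homogeneous bundle, and $y$ factors through it. The last quotient of a filtration of $U$ is the required line bundle.

The Chern classes of $U$ are numerically trivial and $\dim K>0$. So the nef line bundle $L_\E$ has top self-intersection zero on $\PP(U)$. Hence $y\in\PP(U)\subset\Bp(L_\E)$.
\end{proof}

\subsection{The equivalences}
If (2) holds, every $\Supp s$ spans by Remark \ref{supports}, and (\ref{incl}) gives (3). Theorem \ref{A}(a) gives (3)$\Rightarrow$(4). If (4) holds, all spectra of $\E^{\otimes g}$ equal $A$, so $\E^{\otimes g}$ is ample by Theorem \ref{A}(b). The Veronese embedding $\PP(\E)\subset\PP(\E^{\otimes g})$ then gives (1). The implications (1)$\Rightarrow$(5)$\Rightarrow$(6) are clear, and (6)$\Rightarrow$(2) follows from Lemma \ref{flat}.

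For complex vector bundles, (3) implies Griffiths positivity by Theorem \ref{B}, and Griffiths positivity implies (1).\qed

\section{Applications to Brill-Noether theory}

\subsection{Theorem \ref{D}}
We adapt the proof of the Fulton-Lazarsfeld connectedness theorem (\cite{FL}, \cite[\S7.2]{La}). As in de Cataldo-Migliorini \cite{dCM}, semismallness takes the place of ampleness. The point is connectedness: existence is also within reach of the classical determinantal formula of Kempf and Kleiman-Laksov.

\begin{proof}
\emph{Step 1: reductions.}
Put $n=r+1$ and $\chi=\chi(\F)$. The locus $\{h^0\ge n\}$ is all of $\Ah$ when $n\le\max(0,\chi)$, and we discard this case at each stage.

Replacing $\F$ by $f_*\F$ preserves the locus and the one-dimensional part of $f(\Supp\F)$. It does not decrease $\chi$, since $R^1f_*\F$ has finite length. So we assume $X=A$.

Next, spread $A$ and $\F$ out over a finitely generated subring of $k$. On a dense open subset of its spectrum, the hypotheses hold on the geometric fibres, and both $\chi$ and the number of geometric connected components of the locus are constant \cite[IV, \S9]{EGA}. So we assume $k=\overline{\mathbb F}_p$.

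Dividing $\F$ by its largest subsheaf of finite length $t$ replaces $(n,\chi)$ by $(n-t,\chi-t)$ and does not decrease $\rho$. So we assume $\F$ pure. By Serre duality, passing to $\mathcal Ext^{g-1}(\F,\OO_A)$ replaces $(n,\chi)$ by $(n-\chi,-\chi)$, keeps $\rho$, and changes the locus by $-1_{\Ah}$. So we assume $\chi\le0$.

\smallskip\noindent\emph{Step 2: a degeneracy locus.}
Let $D$ be a sufficiently ample divisor containing no component of $\Supp\F$. Consider
\[0\to\F\to\F(D)\to\tau\to0,\]
where $\tau$ has finite length. For each non-spanning union $Z$ of components of $\Supp\F$, let $\F_Z$ be the largest subsheaf of $\F$ supported on $Z$. The quotient $\F/\F_Z$ is one-dimensional, because $\Supp\F$ spans. We can therefore assume that $\F(D)$ and all $\F_Z(D)$ are IT(0), and that
\begin{equation}\label{gap}
w:=\chi(\F(D))\ge n,\qquad\chi(\F_Z(D))\le w-g\quad\text{for all such }Z.
\end{equation}

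The bundle $\E=\T(\F(D))$ is a quotient of a homogeneous bundle, by (\ref{incl}) and Remark \ref{compare}. Over $\overline{\mathbb F}_p$ a homogeneous bundle is trivialized by multiplication by a suitable integer. This follows by induction on the rank, since $\Pic^0$ is torsion and multiplication by $p$ kills $H^1(\OO)$. So there is an isogeny $\psi:\Ah\to\Ah$ such that
\[
\mathcal W:=\psi^*\E^\vee\subset V_0\otimes\OO,\qquad\psi^*\T(\tau)^\vee=U_0\otimes\OO,
\]
for vector spaces $V_0$ and $U_0$. Here $\mathcal W$ is a subbundle of rank $w$, and $u:=\dim U_0=w-\chi\ge w$. The natural map $\sigma:\mathcal W\to U_0\otimes\OO$ has kernel $H^0(\F\otimes P_{\psi(\alpha)})$ on the fibre $\mathcal W_\alpha$.

Let $G$ be the Grassmann bundle of pairs $(\alpha,S)$, with $S\subset\mathcal W_\alpha$ of dimension $n$. Let $Y\subset G$ be defined by $\sigma(S)=0$. Since $Y$ maps onto $V^{0,r}_f(\F)$, it suffices to prove the assertions for $Y$. Set
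\[
\Omega=\{(\alpha,S,\varphi)\mid\varphi\in\Hom(U_0,S),\ \tr(\sigma_\alpha\varphi)=1\}.
\]
This is a bundle of affine spaces over $G\smallsetminus Y$, and has dimension $d=\dim G+nu-1=g+n(w+u-n)-1$. It is closed in $G\times\Hom(U_0,V_0)$, so the projection $h:\Omega\to\Hom(U_0,V_0)$ is proper.

\smallskip\noindent\emph{Step 3: $\dim\Omega\times_h\Omega\le d$.}
Consider the points $(\alpha,S,\alpha',S',\varphi)$ of the fibre product where $\varphi$ has a given rank $e$, with $1\le e\le n$. We claim that the triples $(\alpha,\alpha',\varphi)$ form a set of dimension at most
\[
d_e=g+e(w+u-e)-1.
\]
The pairs $(\alpha,\varphi)$ satisfy this bound, because the maps of rank $e$ form a cone and the trace is required to be $1$. Let $C_\varphi=\{\beta\in\Ah\mid\im\varphi\subset\mathcal W_\beta\}$, a closed set containing $\alpha'$. It has finitely many isolated points, so the bound holds for the triples in which $\alpha'$ is isolated in $C_\varphi$.

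Otherwise $C_\varphi$ contains a curve through $\alpha'$. Every non-zero vector of $\im\varphi$ gives a trivial quotient of $\psi^*\E$ on that curve. It thus gives a curve in $\PP(\E)$ of $L_\E$-degree zero, which lies in $\Bp(L_\E)$. By Theorem \ref{C}, the corresponding section of $\F(D)\otimes P_{\psi(\alpha')}$ has non-spanning support. So $\im\varphi$ lies in the finite union of the subspaces $H^0(\F_Z(D)\otimes P_{\psi(\alpha')})$, and hence in one of them.

By (\ref{gap}), these pairs $(\alpha',\varphi)$ form a set of dimension at most $d_e-eg$. The choice of $\alpha$ adds at most $g$. This proves the claim.

Choosing $S$ and $S'$ adds $2(n-e)(w-n)$ dimensions, and
\[
d_e+2(n-e)(w-n)=d-(n-e)(u-w+n-e)\le d.
\]

\smallskip\noindent\emph{Step 4: conclusion.}
We use \'etale cohomology with coefficients $\Lambda=\mathbb Z/\ell$, for a prime $\ell\ne p$. By Step 3, the locus where the fibres of $h$ have dimension $\ge\delta$ has dimension at most $d-2\delta$. Hence $\dim\Supp R^jh_*\Lambda\le d-j$.

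Artin's theorem says that a constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support \cite[XIV, \S3]{SGA}. So $H^i(G\smallsetminus Y)=H^i(\Omega)=0$ for $i>d$. By Poincar\'e duality, $H^i_c(G\smallsetminus Y)=0$ for $i\le\dim G-nu=\rho$. Therefore $H^0(G)\to H^0(Y)$ is injective if $\rho\ge0$ and bijective if $\rho>0$.
\end{proof}

\subsection{Theorem \ref{E}}
We follow the strategy of \cite[\S5.2]{Pa}, after cutting $\Ah$ down until the transform becomes ample. Le Potier's theorem \cite[Theorem 7.3.5]{La} states that $H^i(\omega_Y\otimes E)=0$ for $i\ge\mathrm{rk}\,E$, if $E$ is an ample bundle on a complex projective manifold $Y$.

\begin{proof}
Write $q=q(\F)$ and $\chi=\chi(\F)$. The transform $\E=\T(\F)$ is a nef vector bundle of rank $\chi>0$. Mukai's inversion formula gives $\mathcal Ext^i(\F,\OO_A)=R^i\Phi_\cP(\E)$. So it suffices to show that
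\begin{equation}\label{van}
H^i(\E\otimes P_a)=0\qquad\text{for all }a\in A\text{ and }i\ge\chi+q.
\end{equation}
This is trivial if $q=g$, so assume $q<g$.

Let $Z$ run over the finitely many supports of non-zero sections of the sheaves $\F\otimes P_\alpha$. By Remark \ref{supports}, the restriction maps $r_Z:\Ah\to\Pic^0\langle Z\rangle$ have fibres of dimension at most $q$.

Let $C$ be the normalization of a curve in $\PP(\E)$ of $L_\E$-degree zero. Choose a point $(\alpha,[s])$ of that curve, and let $Z=\Supp s$. By (\ref{incl}) and Lemma \ref{effective}, the pullback of $L_\E\otimes P_a$ to $C$ is trivial for every $a\in Z$. So the homomorphism $A\to\Pic^0C$ is constant on $Z$, and hence trivial on $\langle Z\rangle$. By the seesaw principle, the image of $C$ in $\Ah$, which is a curve, is contracted by $r_Z$.

Fix $H$ very ample on $\Ah$, and $m>g$. Cut successively by general members of $|H^m|$, to get smooth varieties $\Ah=Y_0\supset Y_1\supset\dots\supset Y_q$. Containing a given curve imposes at least $m+1$ conditions on $|H^m|$, while the fibres of $r_Z$ depend on at most $g$ parameters. So at each step the new divisor contains no positive-dimensional component of a fibre of $r_{Z|Y_j}$. Thus all $r_Z$ are finite on $Y_q$. It follows that $\E_{|Y_q}$ is strictly nef, and it is ample by Theorem \ref{A}(c).

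Put $E=\E\otimes P_a$. We show by descending induction on $j$ that $H^i(\omega_{Y_j}\otimes E)=0$ for $i\ge\chi+q-j$. For $j=q$ this is Le Potier's theorem. For $j<q$, adjunction gives an exact sequence
\[
H^{i-1}(\omega_{Y_{j+1}}\otimes E)\to H^i(\omega_{Y_j}\otimes E)\to H^i(\omega_{Y_j}\otimes E\otimes H^m).
\]
The left term vanishes by induction. The right term vanishes by Le Potier's theorem, as $E\otimes H^m$ is ample. The case $j=0$ is (\ref{van}).
\end{proof}

\begin{remark}
Let $C$ be a smooth curve of genus $g-q\ge1$, embedded in the first factor of $A=J(C)\times B$, where $\dim B=q$. A line bundle $\F$ of degree $2(g-q)-1$ on $C$ is IT(0), with $q(\F)=q$, $\chi(\F)=g-q$ and $\hd(\F)=g-1$. So equality holds in Theorem \ref{E}. For $q=g$ take $\F=k(a)$.
\end{remark}

\section{GV sheaves}

\subsection{Theorem \ref{F}}
If $\F$ is GV, so is $\T(\F)$, and $\F\cong\T(\T(\F))$ \cite[Proposition 6.2.2]{Pa}. Hence Theorem \ref{C} applies, with $A$ and $\Ah$ exchanged. It remains to deal with condition (\ref{top}). We prove a more precise statement.

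\begin{proposition}
If $\F$ is GV, then
\[
\varpi(\Bp(L_\F))=\bigcup_{K\ne0}\ \bigcup_{\alpha\in\Ah}p_K^{-1}\bigl(\Supp R^{\dim K}p_{K*}(\F\otimes P_\alpha)\bigr).
\]
\end{proposition}
\begin{proof}
The top direct image commutes with base change. By Serre duality, $p_K(a)$ lies in its support if and only if there is a non-zero map $\F\to (P_\alpha^{-1})_{|a+K}$.

If $a\in\varpi(\Bp(L_\F))$, Theorem \ref{C} and Lemma \ref{flat} provide such a map for some $K\ne0$ and some $\alpha$, since $\Ah\to\Pic^0(a+K)$ is onto. Conversely, such a map has image $\mathcal I\otimes P_\alpha^{-1}$ for a non-zero ideal $\mathcal I$ on $a+K$. The blow-up of $a+K$ along $\mathcal I$ then embeds in $\PP(\F)$. On it, $L_\F$ is numerically the negative of the exceptional divisor, so it is not big. Thus the blow-up lies in $\Bp(L_\F)$, and it maps onto $a+K$.
\end{proof}

\subsection{Examples}
In each example $\N$ is an IT(0) sheaf on $\Ah$, so that $\F=\T(\N)$ is a GV vector bundle on $A$. Since $\Phi_\cP$ is fully faithful, every map $P_\alpha^{-1}\to\F$ is the transform of a map $\N\to k(\alpha)$. We denote by $H$ a sufficiently ample line bundle on $\Ah$.

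\begin{example}[The exponent $g$ is optimal]\label{ex1}
Let $C\subset\Ah$ be an integral spanning curve and $\N=\OO_C\otimes H$. Then $\F$ is ample. By \cite[(3.7)]{Mu}, $(\F^\vee)^{\otimes n}=\Phi_\cP(\mathbf R\mu_{n*}\N^{\boxtimes n})$. For $n<g$, the complex $\mathbf R\mu_{n*}\N^{\boxtimes n}$ is supported on a proper closed subset. By inversion and Serre duality, a general twist $\F^{\otimes n}\otimes P_\alpha$ has no cohomology. So $\F^{\otimes n}$ is not CGG for $n<g$.
\end{example}

\begin{example}[Ample, but nowhere generated]\label{ex2}
Let $g\ge2$, let $D\subset\Ah$ be a smooth ample divisor, and let $\N=\OO_{2D}\otimes H$. Every non-zero section of a twist of $\N$ has support $D$, which spans. So $\F$ is ample. For each $a\in A$, the subsheaf $\OO_D(-D)\otimes H\otimes P_a$ of $\N\otimes P_a$ has a non-zero section. This section is killed by all maps $\N\to k(\alpha)$. Hence $\mathrm{ev}_{\Ah}$ is not surjective at any point $a$.
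\end{example}

\begin{example}[Ample and generated, but not by spanning subvarieties]\label{ex3}
Let $\Ah$ be a product of two elliptic curves. Let $C$ be the union of five fibres of each projection, a curve with $25$ nodes. Fix a line bundle of degree one on each component, and glue these by $25$ general scalars to a line bundle $M$ on $C$.

We claim that $H^0(M\otimes P_a)=0$ for all $a$. A section which is non-zero on one component is non-zero at four or more of its nodes. It is then non-zero on four components of the other ruling, and so at $16$ or more nodes. The gluing scalars at these nodes are determined by $a$ and by one coefficient for each component, that is, by $12$ parameters. General scalars therefore admit no such section.

By duality, $\N=\omega_C\otimes M^{-1}$ is IT(0). It has degree $4$ on each component, and each component has $5$ nodes. So no non-zero section of a twist of $\N$ is supported on a single component. By Theorem \ref{C}, $\F$ is ample. It is generated by \cite[Theorem D]{Pa}. However $H^0(\F\otimes P_\alpha)=0$ for $\alpha\notin C$. So every generating set has a member contained in a component of $C$, and that member does not span.
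\end{example}

\end{document}
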